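# Critical behaviour of the randomly stirred dynamical Potts model: Two-loop dimensions and the exact compressibility threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxational critical dynamics of the Potts model, advected by the compressible Kraichnan velocity field with spectrum $\propto k^{-d-\xi}$, is studied beyond the leading order of the renormalization group. Its non-equilibrium universality class was found by Antonov and Kapustin in the one-loop approximation. Here all the RG functions are calculated analytically to two loops, for arbitrary symmetry group and degree of compressibility. This gives the critical dimensions to second order in $\xi$ and $\varepsilon=6-d$. A Ward identity for time-dependent dilatations is derived. Together with the zero modes of the two-particle problem, it determines to all orders the boundary between this class and the passive scalar regime, as well as the critical dimensions on that boundary. The two regimes meet without a gap or an overlap. For $d=3$ and $\xi=4/3$ the boundary lies at the compressibility $\alpha=162/175$, in place of the one-loop value $15/13$.

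## 1. Introduction

A fluid near a critical point relaxes slowly, so stirring can compete with its own dynamics and change its universality class. The effect can be studied systematically when the flow is drawn from Kraichnan's ensemble, which is Gaussian and white in time [1]. Systems whose Hamiltonian has a cubic invariant are a natural test case. They include the Potts models and their percolation limit, and their upper critical dimension is six [2, 3].

Antonov and Kapustin [4] considered the relaxational dynamics of such a system in a compressible Kraichnan flow; see also [5]. They found four scaling regimes: free (I), equilibrium Potts (II), passive scalar (III), and a new regime (IV) in which both mixing and self-interaction matter. They also found that compressibility can drive the system from III to IV. Their dimensions and stability regions are of first order, and they left the higher orders as an open problem.

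More is known about the limiting cases. The static theory has been renormalized to high order [3, 6]. The dynamic exponent of the one-component cubic model is known to two loops [7] and, recently, to three [8]. The pair exponents of a passive density and a passive tracer are known exactly [9, 10]. Among related stirred systems, directed percolation has been treated at two loops [11] and the $\psi^4$ model by the functional RG [12]. To our knowledge, regime IV of the Potts model has remained at one loop.

In this paper we obtain two results.

1. The complete two-loop RG functions, equations (5.1) and (5.7), and the second-order dimensions of regime IV, equations (7.1)–(7.4).
2. The III–IV boundary and the dimensions on it, equations (6.10) and (7.5), to all orders of the double expansion.

The calculation uses time-ordered diagrams [13] and infrared rearrangement [14]. As in [15], the anomalous dimensions are expressed through finite integrals. The Ward identity adapts the method of local couplings [16] to a dynamical problem.

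Section 2 describes the model, and section 3 fixes the renormalization scheme. The two-loop diagrams are evaluated in section 4. Section 5 contains the RG functions and the Ward identity. The fixed points are discussed in section 6 and the critical dimensions in section 7. Section 8 concludes.

## 2. Description of the model. Field theoretic formulation

The $n$-component order parameter obeys

$$
\partial_t\psi_a+(v\cdot\partial)\psi_a+a_0(\partial\cdot v)\psi_a
=\lambda_0\Big[(\partial^2-\tau_0)\psi_a-\frac{g_0}{2}R_{abc}\psi_b\psi_c\Big]+\zeta_a .
\tag{2.1}
$$

Here $\zeta$ is a Gaussian white noise of strength $2\lambda_0$. The velocity is Gaussian, with correlator

$$
D_0\,\delta(t-t')\,q^{-d-\xi}\,\Pi_{ij}(q),\qquad \Pi_{ij}=\delta_{ij}+(\alpha-1)q_iq_j/q^2,\qquad q>m .
$$

The flow is incompressible for $\alpha=0$. We write

$$
\wp=\frac{\alpha}{d-1+\alpha},\qquad \bar a=1-a,\qquad y=2a-1,\qquad \ell=\ln\frac43 .
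$$

The tensor $R_{abc}$ is the unique cubic invariant of the symmetry group. It is symmetric and traceless. Three of its contractions are needed:

$$
R_{aij}R_{bij}=R_1\delta_{ab},\qquad R_{aij}R_{bjk}R_{cki}=R_2R_{abc},\qquad
R_{aij}R_{bkl}R_{cmn}R_{ikm}R_{jln}=R_3R_{abc}.
$$

For the Potts model $R_1=(n+1)^2(n-1)$, $R_2=(n+1)^2(n-2)$ and $R_3=(n+1)^4(n^2-4n+5)$ [3].

The corresponding field theory is multiplicatively renormalizable [4]. Its renormalized action is

$$
\mathcal S_R=\lambda Z_5\psi^\dagger\psi^\dagger+\psi^\dagger\big\{-Z_1\nabla_t+\lambda(Z_2\partial^2-Z_3\tau)-aZ_6(\partial\cdot v)\big\}\psi
-\tfrac12Z_4\lambda g\mu^{\varepsilon/2}R_{abc}\psi_a^\dagger\psi_b\psi_c+\mathcal S_v ,
$$

where $\nabla_t=\partial_t+v\cdot\partial$ and $\mathcal S_v$ is the Gaussian action of the velocity. Let $\bar S_d$ be the area of the unit sphere divided by $(2\pi)^d$. We use the charges $u=g^2\bar S_d/2$ and $w=D_0\mu^{-\xi}\bar S_d/2\lambda$.

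Let $\widetilde{\mathcal D}=\mu\partial_\mu$ at fixed bare parameters, and $\gamma_i=\widetilde{\mathcal D}\ln Z_i$. Then

$$
\begin{aligned}
&\beta_u=u(-\varepsilon+\gamma_1+3\gamma_2-2\gamma_4-\gamma_5),\qquad \beta_w=w(-\xi+\gamma_2-\gamma_1),\\
&\beta_a=-a(\gamma_6-\gamma_1),\qquad 2\gamma_\psi=\gamma_1+\gamma_2-\gamma_5 .
\end{aligned}
\tag{2.2}
$$

Throughout, $u$, $w$, $\varepsilon$ and $\xi$ count as quantities of first order.

## 3. UV divergences and the renormalization scheme

### 3.1. Time-ordered diagrams

Put $\lambda_0=1$ and omit the subscripts of bare parameters in diagrams. Iterating (2.1), averaging, and integrating over the ordered times gives the following rules.

- A noise correlator creates two lines with momenta $\pm k$. Up to the first vertex met by either line, it contributes $C(k)=1/(k^2+\tau)$.
- A cubic vertex merges two lines, with the factor $-gR_{abc}$.
- Each interval between successive vertices contributes the inverse sum of $k^2+\tau$ over the internal lines present. Once an external leg of frequency $\omega$ has entered, $-i\omega$ is added to this sum.
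- A velocity line acts instantaneously. An exchange $(k_1,k_2)\to(k_1+q,k_2-q)$ has the weight
$$-D_0\,q^{-d-\xi}\,(k_1+aq)\cdot\Pi\cdot(k_2-aq).$$
- A velocity line with both ends on one line only shifts the diffusivity and the critical temperature.

Shifts of the critical temperature are always subtracted.

Let $\Gamma_i$ be the coefficient, in the bare 1-irreducible functions, of the structure multiplied by $Z_i$. We normalize it to unity at tree level and take it at zero external momenta, frequencies and $\tau$. These coefficients diverge logarithmically, so their counterterms do not depend on the IR regularization [14]. We cut off small momenta at $m$.

In subgraphs that diverge as a power, the routing of momenta matters. There we always integrate over the momentum of the noise or velocity correlator.

### 3.2. One-loop counterterms

The order-$u$ correction to the inverse response function is

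$$
-g^2R_1\int_k\frac{C(k)}{E(k,p)},\qquad E(k,p)=-i\omega+k^2+(k+p)^2+2\tau .
$$

The correction to the velocity vertex $aq$ is

$$
-g^2R_1\,\partial_\tau\int_k\frac{(k+aq)\,C(k)}{k^2+(k+q)^2+2\tau}.
$$

Every one-loop term is an angular average multiplied by $1/\varepsilon$ or $1/\xi$. We define the scheme by keeping the exact $d$-dependence of that average in the counterterm. Expanding the two integrals above and adding the remaining one-loop diagrams of [4] gives

$$
\begin{aligned}
&\gamma_1=\tfrac12R_1u,\qquad \gamma_2=\frac{d-2}{2d}R_1u+\hat w,\qquad \gamma_3=2R_1u,\\
&\gamma_4=2R_2u+\alpha a^2w,\qquad \gamma_5=\tfrac12R_1u+\alpha\bar a^2w,\qquad a\gamma_6=R_1u\Big(2a-\frac3d\Big),
\end{aligned}
\tag{3.1}
$$

where $\hat w=w(d-1+\alpha)/d$. At $d=6$ these are the functions of [4].

Finite parts of the higher counterterms affect the $\gamma_i$ only from third order on. We fix them by normalization conditions, so that the RG functions are regular in $\varepsilon$ and $\xi$.

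### 3.3. Two-loop terms as finite parts

A two-loop integrand is homogeneous in its momenta $k$ and $q$. Integration over their common scale gives $m^{-\delta}/\delta$, with $\delta=2\varepsilon$, $\varepsilon+\xi$ or $2\xi$.

The remaining integral can diverge logarithmically in the regions $r$ where one of $k$, $q$, $k+q$ is much smaller than the others. Let $x$ be the ratio of the soft to the hard momentum and $h_r$ the coefficient of $dx/x$. Let $\delta_r$, equal to $\varepsilon$ or $\xi$, be the regulator of the hard loop. Subtracting this asymptotic form for $x<1$ and adding it back gives

$$
\frac{m^{-\delta}}{\delta}\Big(P+\sum_r\frac{h_r}{\delta_r}\Big)+\text{finite}.
$$

Here $P$ is the finite part of the remaining integral at $\varepsilon=\xi=0$: the integral is cut off at small $x$, and $\ln x$ is dropped.

In region $r$ the hard loop shrinks to a local vertex, with the routing of section 3.2. Summed over diagrams, $h_r$ is therefore the variation of the one-loop term under the one-loop corrections to the parameters. This holds for every $d$. Hence in $\gamma_i=-m\partial_m\ln\Gamma_i$ the terms $h_r/\delta_r$ serve only to replace bare charges by renormalized ones.

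It follows that **the two-loop term of $\gamma_i$ is the sum of the finite parts $P$**, with $g^2\to2u$ and $D_0\to2w$. Products of one-loop integrals have $P=0$. In particular, a velocity line with both ends on one line does not contribute.

## 4. Calculation of the two-loop diagrams

### 4.1. Basic integrals

Put $|q|=1$, $s=k+q$, and

$$
K=k^2,\qquad S=s^2,\qquad T=K+S+1,\qquad [f]=\text{f.p.}\int\frac{d^6k}{\pi^3}\,f .
$$

In this section square brackets always denote this finite part. The large-momentum cutoff is imposed on $|k|$.

Define $I_{ijl}=[K^{-i}S^{-j}T^{\,i+j+l-6}]$ for $i,j,l\le3$. With $q^2$ restored, the integrand is $K^{-i}S^{-j}(q^2)^{-l}T^{\,i+j+l-6}\,d^6k\,d^6q$. Thus $I_{ijl}$ is symmetric in its indices. The identity $T=K+S+q^2$ gives

$$
I_{ijl}=I_{i-1,j,l}+I_{i,j-1,l}+I_{i,j,l-1}.
\tag{4.1}
$$

If $S$ is absent, one Feynman parameter $t$ combines $K$ and $T/2$ into $(k+tq/2)^2+M^2$, with $M^2=t(1-t/4)$. If $T$ is absent, $K$ and $S$ combine with $M^2=t(1-t)$. The radial integrals are

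$$
\Big[\frac1{(K+M^2)^3}\Big]=-\ln M-\frac34,\qquad \Big[\frac K{(K+M^2)^4}\Big]=-\ln M-\frac{11}{12},
$$

together with $[(K+M^2)^{-4}]=1/6M^2$ and $[(K+M^2)^{-5}]=1/24M^4$. The moments $\int_0^1t^j\ln(1-t/4)\,dt$ for $j=0,1,2$ are $3\ell-1$, $\frac{15}2\ell-\frac94$ and $21\ell-\frac{55}9$. This gives $I_{330}=0$ and

$$
I_{110}=\tfrac1{18}-\tfrac\ell6,\quad I_{210}=\ell-\tfrac14,\quad I_{220}=1-3\ell,\quad I_{310}=\tfrac7{16}-\tfrac{15\ell}8,\quad I_{320}=\tfrac{9\ell}4-\tfrac58 .
$$

Relation (4.1) then yields

$$
I_{111}=\tfrac16-\tfrac\ell2,\quad I_{211}=\tfrac{3\ell}2-\tfrac13,\quad I_{221}=\tfrac13,\quad I_{311}=\tfrac{13}{24}-\tfrac{9\ell}4,\quad I_{222}=1,\quad I_{321}=\tfrac14 .
$$

The last two contain no $T$, and their direct evaluation gives the same values.

Let $k_\perp$ be the part of $k$ orthogonal to $q$. The same parametrizations give

$$
\Big[\frac{k_\perp^2}{KS^3}\Big]=\Big[\frac{k_\perp^2}{K^3S}\Big]=\frac5{36},\qquad
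\Big[\frac{k_\perp^2}{K^2S^2}\Big]=-\frac5{72},\qquad
\Big[\frac{k_\perp^2}{K^3S^2}\Big]=\frac58,\qquad
\Big[\frac{k_\perp^2}{K^3T}\Big]=\frac{235}{144}-\frac{45\ell}8 .
$$

The numerator $q^2k_\perp^2$ is symmetric in the three momenta, so (4.1) holds with it as well. Applied to the indices $(2,2,4)$, $(3,2,3)$ and $(3,1,4)$, it gives

$$
\Big[\frac{k_\perp^2}{KS^2T}\Big]=-\frac18-\frac15\Big[\frac{k_\perp^2}{K^3T}\Big]=\frac{9\ell}8-\frac{65}{144}.
$$

Three linearly divergent integrals also occur. For an integrand behaving as $k'\cdot q/k'^6$, with $k'=k+cq$, recentring the cutoff produces the surface term $c/6$. Including it,

$$
\Big[\frac{k\cdot q}{K^2T}\Big]=\frac{145}{144}-\frac{27\ell}8,\qquad
\Big[\frac{k\cdot q}{KT^2}\Big]=\frac{21\ell}8-\frac{101}{144},\qquad
\Big[\frac{S-K}{KST}\Big]=\frac1{12}.
$$

The exchange weights are built from $J=\Pi\cdot(k+aq)$:

$$
\begin{aligned}
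W&=J\cdot(k+aq)=(1-\alpha)k_\perp^2+\alpha(\bar aK+aS-a\bar a),\\
V&=a\,J\cdot q=\tfrac12\alpha a\,(S-K+y),\\
J\cdot k&=(1-\alpha)k_\perp^2+\alpha(K+a\,k\cdot q).
\end{aligned}
$$

One combination appears repeatedly:

$$
A=\Big[W\Big(\frac1{KS^3}+\frac1{K^2S^2}+\frac1{K^3S}\Big)\Big]=\frac5{24}+\alpha\Big(\frac7{24}-\frac32a\bar a\Big).
$$

The integrals $[Vf_j]$ are read from table 1. Its entries reduce to the $I_{ijl}$ by means of $S=T-K-1$ and $2k\cdot q=S-K-1$.

**Table 1.** Integrals multiplying the weight $V$.

| $j$ | $f_j$ | $[(S-K)f_j]$ | $[f_j]$ |
|---|---|---|---|
| 1 | $1/(K^2T^2)$ | $9\ell-5/2$ | $1-3\ell$ |
| 2 | $1/(KST^2)$ | $0$ | $3\ell/2-1/3$ |
| 3 | $1/(K^3T)$ | $15/8-27\ell/4$ | $9\ell/4-5/8$ |
| 4 | $1/(KS^2T)$ | $7/6-9\ell/2$ | $1/3$ |
| 5 | $1/(K^2ST)$ | $9\ell/2-7/6$ | $1/3$ |
| 6 | $(1/K+1/S)/(KT^3)$ | $7/4-6\ell$ | $\ell/2-1/12$ |
| 7 | $(k\cdot q/K^2-s\cdot q/S^2)/(KT^2)$ | $101/12-117\ell/4$ | $3\ell-11/12$ |

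We write the mixed term of $\gamma_i$ as $uwR_1c_i$ for $i=1,2,3,5$, and as $uw(R_2c_4+R_1c_4')$ for $i=4$.

### 4.2. The response function

The one-loop diagram has two cubic vertices, and an exchange can be placed in it in four ways. Before the first vertex, it can join the two noise lines, or join the incoming leg to either of them. Between the vertices, it can join the two internal lines. Diagrams in which the two noise lines merge with each other vanish, because $R_{abb}=0$.

The four terms sum to $-g^2D_0R_1$ times

$$
C(k)\left\{\frac{W}{2(S+\tau)E(s,p)}+\frac{W+p\cdot J}{E(k,p)E(s,p)}
+\frac{V-p\cdot J}{E_3}\Big(\frac1{E(k,p)}+\frac1{E(s,-p)}\Big)\right\},
\tag{4.2}
$$

where $E_3=-i\omega+K+S+(p-q)^2+3\tau$. Differentiating with respect to $-i\omega$ and $\tau$ gives

$$
c_1=\tfrac12A+[V(2f_1+2f_2+f_3+f_4)],\qquad
c_3=2A+2[V(3f_1+3f_2+2f_3+f_4+f_5)] .
\tag{4.3}
$$

For the $p^2$ term we average quadratic terms over the direction of $p$. At $\omega=\tau=0$,

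$$
\frac1{E(k,p)}\simeq\frac1{2K}-\frac{k\cdot p}{2K^2}-\frac{p^2}{6K^2},\qquad
\frac1{E_3}\simeq\frac1T+\frac{2q\cdot p}{T^2}-p^2\Big(\frac1{T^2}-\frac2{3T^3}\Big).
$$

Then (4.2) gives $c_2=\frac13A+\frac16B_1+\frac23B_2+\frac13B_3$, where

$$
\begin{aligned}
B_1&=\Big[\frac{J\cdot k}{K^3S}+\frac{J\cdot s}{K^2S^2}-\frac{W\,k\cdot s}{K^3S^2}\Big]
=\tfrac{25}{72}(1-\alpha)+\alpha\big(\tfrac14+\tfrac12a\bar a\big),\\
B_2&=[V(3f_1+3f_2+f_3+f_4-2f_6+f_7)]
=\alpha a\big\{-\tfrac14-\tfrac{5\ell}8+a\big(\tfrac{23}{24}-\tfrac\ell4\big)\big\},\\
B_3&=[J\cdot s\,f_4-J\cdot k\,f_3+2J\cdot q\,(f_1+f_2)]\\
&=(1-\alpha)\big(\tfrac{27\ell}4-\tfrac{25}{12}\big)+\alpha\big\{\tfrac{33\ell}4-\tfrac{11}4+a\big(\tfrac56-\tfrac{3\ell}4\big)\big\}.
\end{aligned}
\tag{4.4}
$$

### 4.3. The cubic vertex

Put a constant field $\Psi$ on the incoming legs. A cubic vertex with one such leg acts on a line as the mass matrix $\mathsf m_{bc}=gR_{bce}\Psi_e$. We sort the diagrams by the number of ends of the velocity line that lie on incoming legs. All contributions below are in units of $uw$.

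*No end on an incoming leg.* The equal-time correlator in the loop acquires the correction $W/\{2(K+\mathsf m)(S+\mathsf m)\}$. Its term of second order in $\mathsf m$ gives $2R_2A$.

*One end.* The exchange leaves three lines, with momenta $-q$, $s$ and $-k$. Two of them merge, while the third, of squared momentum $X=K$, $S$ or $1$, is a spectator. We expand the three denominators $K$, $T$ and $2X$ to first order in $\mathsf m$.

For $X=K$ or $S$, an insertion on the line $-q$ has the group factor $R_1$, and any other insertion has $R_2$. For $X=1$ the two noise lines merge, so only insertions on them survive, with the factor $R_1$. The result is $4V/(XKT)$ multiplied by

$$
R_2\Big(\frac1K+\frac2T+\frac1X\Big)+\frac{R_1}T\quad(X=K,S),\qquad R_1\Big(\frac1K+\frac2T\Big)\quad(X=1).
$$

*Both ends.* One of the lines $\pm q$ absorbs a noise line, which produces the same three-line state. Each spectator contributes $2\alpha a^2/(XKT)$, with the factor $R_2$ for $X=K,S$ and $R_1$ for $X=1$. The last term is a self-energy insertion. Subtracting the shift of the critical temperature replaces $1/(KT)$ in it by

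$$
\frac1{KT}-\frac1{2K^2}=-\frac{k\cdot q+1}{K^2T}.
$$

Altogether,

$$
\begin{aligned}
c_4&=2A+4[V(2f_1+2f_2+2f_3+f_4+f_5)]+2\alpha a^2(I_{320}+I_{311}),\\
c_4'&=4\Big[V\Big(f_1+f_2+\frac1{K^2T}+\frac2{KT^2}\Big)\Big]-2\alpha a^2\Big[\frac{k\cdot q+1}{K^2T}\Big].
\end{aligned}
\tag{4.5}
$$

As a check, the large-$k$ logarithm in $c_4'$ has the coefficient $\alpha a(19a/6-1)$. Section 3.3 requires it to equal the variation of $\alpha a^2w$ under $\delta w=w(\gamma_1-\gamma_2)$ and $\delta a=a(\gamma_6-\gamma_1)$, taken at order $u$. By (3.1), it does.

### 4.4. The noise vertex

Each of the two outgoing legs ends at a cubic vertex or at a velocity vertex. Contributions are given in units of $uwR_1$.

*Two cubic vertices.* Two noise pairs feed the vertices. An exchange within either pair gives $W/(KS^3)$ in total. An exchange between two lines that feed the same vertex gives

$$
\frac{2W}{K^2}\Big\{\frac1{2(K+S)}\Big(\frac1{2K}+\frac1{2S}\Big)+\frac1{4KS}\Big\}=\frac W{K^3S}.
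$$

The last term in braces describes an exchange after the earlier vertex.

The two crossed exchanges give $-W'/\{K^2S(K+S)\}$, where

$$
W'=J\cdot(k+\bar aq)=(1-\alpha)k_\perp^2+\alpha\big\{\tfrac12(K+S-1)+a\bar a\big\}.
$$

Since $W'$ is invariant under $k\leftrightarrow-s$, this may be symmetrized to $-W'/(2K^2S^2)$. The finite parts of the three terms add up to $\frac5{16}+\alpha(\frac1{16}-a\bar a)$.

*Two velocity vertices.* The one-loop term is multiplied by the relative correction to the static propagator,

$$
2R_1u\Big[\frac1{2KST}-\frac{k\cdot q+1}{K^2T}\Big]=-\frac29R_1u .
\tag{4.6}
$$

This contributes $-\frac29\alpha\bar a^2$.

*One vertex of each kind.* The exchange has the weight $-\bar a\,J\cdot q$. It acts either on the static three-point function or on two Gaussian pairs. This gives

$$
-\alpha\bar a\,(S-K+y)\Big\{\frac1{ST}\Big(\frac1S+\frac1K+\frac1{KS}\Big)+\frac1{KT}\Big(\frac1K+\frac1S\Big)\Big\}.
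$$

In the term $1/(S^2T)$ the noise momentum is $s$. Our routing therefore requires the relabelling $k\leftrightarrow-s$ in that term before the cutoff is imposed. The finite part is then

$$
-\alpha\bar a\Big[\frac{2y}{K^2T}+(S-K+y)\Big(\frac2{KST}+f_4\Big)\Big]=-\alpha\bar a\Big(\frac76+\frac a3-\frac{9\ell}2\Big).
$$

The three cases sum to $c_5$.

### 4.5. Terms of order $w^2$ and $u^2$

At order $w^2$ only the ladders in $\Gamma_4$ and $\Gamma_5$ contribute. The first gives $w^2\alpha a^2[W/(K^3S)]$. The second follows from it by $a\leftrightarrow\bar a$.

At $w=0$ the constants $Z_{2,3,4}$ are those of the static theory. In the minimal subtraction (MS) scheme and our normalization, the results of [3, 6] read

$$
\begin{aligned}
\gamma_2&=\tfrac13R_1u+\tfrac1{54}R_1(24R_2-11R_1)u^2,\qquad
\gamma_3=2R_1u+\tfrac16R_1(24R_2-R_1)u^2,\\
\gamma_4&=2R_2u+\big(3R_2^2-\tfrac76R_1R_2+2R_3\big)u^2 .
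\end{aligned}
$$

By (3.1), our $Z_2$ differs from the MS constant by the factor $1+R_1u/36$. We therefore substitute $u_{\rm MS}=u(1-R_1u/12)$ and add $R_1\beta_u/36$ to $\gamma_2$.

It remains to find $\gamma_1$, which equals $\gamma_5$ at $w=0$ by detailed balance. Freezing the zero-momentum mode of $\psi$ removes the reducible diagrams and keeps the dynamics reversible. Let $-\mathcal L$ be its generator, and $F=\frac g2\int R_{abc}\psi_b\psi_c$ with the first index fixed. Per unit volume, $\Gamma_5-1=\langle F\mathcal L^{-1}F\rangle$.

Let $\phi$ be obtained from $F$ by dividing each product $\psi_k\psi_{-k}$ by $2k^2$. Then $\mathcal L\phi=F+G$, with

$$
G=\tfrac14g^2R_{abc}R_{bde}\int\psi_d\psi_e(-\partial^2)^{-1}\psi_c .
$$

Since $\mathcal L$ is self-adjoint,

$$
\langle F\mathcal L^{-1}F\rangle=2\langle F\phi\rangle-\langle\phi\mathcal L\phi\rangle+\langle G\mathcal L^{-1}G\rangle .
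$$

The first two terms are static. They equal $g^2R_1\int_k\{\mathcal C^2\mathcal V/2K-\mathcal C/4K^2\}$, where $\mathcal C$ is the full propagator and $\mathcal V=1+g^2R_2\int_q1/(q^4S)$. By (4.6) and $I_{321}=1/4$, their two-loop finite part is $u^2(R_1R_2/2-R_1^2/3)$.

To the required order the last term is a Gaussian average. It gives $u^2(R_1^2I_{311}/2+R_1R_2I_{221})$. The $u^2$ term of $\gamma_1$ is thus $R_1c_0u^2$, with

$$
c_0=\tfrac56R_2-\big(\tfrac1{16}+\tfrac{9\ell}8\big)R_1 .
\tag{4.7}
$$

For $R_1=R_2=1$, conversion to the MS scheme gives $\gamma_1=u/2+(13/16-9\ell/8)u^2$. This is the known one-component result [7]. It agrees with equation (41) of [8], whose charge is $-2u$.

## 5. RG functions and equations

### 5.1. Anomalous dimensions

Collecting the terms, we obtain

$$
\begin{aligned}
\gamma_1&=\tfrac12R_1u+R_1c_0u^2+R_1c_1uw,\\
\gamma_2&=\frac{d-2}{2d}R_1u+\hat w+R_1\big(\tfrac13R_2-\tfrac{11}{54}R_1\big)u^2+R_1c_2uw,\\
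\gamma_3&=2R_1u+R_1\big(4R_2-\tfrac13R_1\big)u^2+R_1c_3uw,\\
\gamma_4&=2R_2u+\alpha a^2w+\big(3R_2^2-\tfrac43R_1R_2+2R_3\big)u^2+(R_2c_4+R_1c_4')uw\\
&\qquad+\alpha a^2\big\{\tfrac5{36}(1-\alpha)+\tfrac14\alpha\bar a^2\big\}w^2,\\
\gamma_5&=\tfrac12R_1u+\alpha\bar a^2w+R_1c_0u^2+R_1c_5uw+\alpha\bar a^2\big\{\tfrac5{36}(1-\alpha)+\tfrac14\alpha a^2\big\}w^2 .
\end{aligned}
\tag{5.1}
$$

The mixed coefficients are

$$
\begin{aligned}
c_1&=\tfrac5{48}+\alpha\big\{\tfrac7{48}+a\big(\tfrac{15\ell}4-\tfrac94\big)+a^2\big(\tfrac{43}{24}-\tfrac{3\ell}4\big)\big\},\\
c_2&=\tfrac{9\ell}4-\tfrac{245}{432}+\alpha\big\{\tfrac\ell2-\tfrac{61}{432}-a\big(\tfrac{11}{36}+\tfrac{2\ell}3\big)+a^2\big(\tfrac{19}{18}-\tfrac\ell6\big)\big\},\\
c_3&=\tfrac5{12}+\alpha\big\{\tfrac7{12}+a\big(\tfrac{27\ell}2-\tfrac{49}6\big)+\tfrac{35}6a^2\big\},\\
c_4&=\tfrac5{12}+\alpha\big\{\tfrac7{12}+a(6\ell-7)+a^2\big(\tfrac{35}6+6\ell\big)\big\},\\
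c_4'&=\alpha a\big\{\tfrac{57\ell}2-\tfrac{95}{12}+a\big(\tfrac{209}{72}-\tfrac{39\ell}4\big)\big\},\\
c_5&=\tfrac5{16}+\alpha\big\{\tfrac1{16}-\bar a\big(\tfrac{25}{18}-\tfrac{9\ell}2+\tfrac{10}9a\big)\big\}.
\end{aligned}
\tag{5.2}
$$

### 5.2. The Ward identity and the function $\beta_a$

The function $\beta_a$ requires no further two-loop diagrams. Add to the velocity a uniform expansion $\dot\theta(t)\,\mathbf x$, and change variables:

$$
\mathbf x=e^{\theta}\mathbf x',\quad dt=e^{2\theta}dt',\quad \psi=e^{-d_\psi\theta}\psi',\quad \psi^\dagger=e^{-(d-d_\psi)\theta}\psi'^\dagger,\quad v=e^{-\theta}v',
$$

where $d_\psi=(d-2)/2$. Substitution in the bare action removes the expansion. For $\tau_0=0$ it leaves the original model with the time-dependent parameters

$$
u_0e^{\varepsilon\theta},\qquad w_0e^{\xi\theta},\qquad \lambda_0\tau_0=(da_0-d_\psi)\,\dot\theta .
\tag{5.3}
$$

From here on a dot means $d/dt'$. Rescaling the bare charges in this way is equivalent to $\mu\to\mu e^{-\theta}$. The renormalized charges $e_i=(u,w,a)$ therefore obey $\dot e_i=-\beta_i\dot\theta$.

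Now consider the model with arbitrary time-dependent charges. By power counting, its only new counterterm is $\psi^\dagger\psi$ times an expression linear in $\dot e_i$. A term with $\dot\lambda$ is excluded by covariance under reparametrizations of time. Hence

$$
\lambda_0\tau_0=Y\lambda\tau+(L_i-\partial_i\ln Z_\psi)\,\dot e_i,\qquad Y=Z_3/Z_1 .
\tag{5.4}
$$

The term with $Z_\psi$ compensates the time derivative of the field normalization. The counterterm $L_i\dot e_i$ comes from self-energy diagrams with cubic vertices, so it vanishes when $u\equiv0$.

The original model in the expanding flow is UV finite. The transformed model must then have a finite renormalized mass, $\lambda\tau=\Theta\dot\theta$. Comparing (5.3) with (5.4) gives

$$
da_0-d_\psi=Y\Theta-L_i\beta_i+\gamma_\psi .
\tag{5.5}
$$

Applying $\widetilde{\mathcal D}$ to (5.4) gives the RG equation

$$
(\widetilde{\mathcal D}+\gamma_3-\gamma_1)\lambda\tau=-\chi_i\dot e_i .
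$$

Here $Y\chi_i$ is the Lie derivative of $L_i-\partial_i\ln Z_\psi$ along $\beta$. The $\chi_i$ are finite, because this equation involves only renormalized quantities. Moreover, $Y\chi_i\beta_i=\widetilde{\mathcal D}(L_i\beta_i-\gamma_\psi)$. Applying $\widetilde{\mathcal D}$ to (5.5), we arrive at the all-orders identity

$$
(\beta_i\partial_i+\gamma_3-\gamma_1)\,\Theta=\chi_i\beta_i,\qquad \Theta\big|_{u=0}=da-d_\psi-\gamma_\psi .
\tag{5.6}
$$

In particular, $\Theta=0$ at every fixed point with $\gamma_3\ne\gamma_1$.

In the one-loop self-energy, a time dependence of $g$ at the earlier vertex acts like a time dependence of the incoming field. The pole $(R_1u/2\varepsilon)\,\partial_t\psi$ thus becomes $(R_1u/2\varepsilon)(\partial_t+\dot u/2u)\psi$, so that $L_i\dot e_i=-R_1\dot u/4\varepsilon$.

To the same accuracy, (3.1) gives $Y=1-3R_1u/2\varepsilon$ and $da_0-2=Y(da-2)$. Therefore

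$$
\Theta=da-d_\psi-\gamma_\psi+R_1u+\dots,\qquad \chi_i\beta_i=\tfrac14R_1\beta_u-\widetilde{\mathcal D}\gamma_\psi+\dots
$$

The omitted terms enter (5.6) at third order. Thus $d\,\beta_a=-(\gamma_3-\gamma_1)\Theta-\frac34R_1\beta_u$. Using (2.2), we obtain through second order

$$
\beta_a=-(\gamma_3-\gamma_1)\Big(a-\frac{2-\gamma_2+\gamma_4-R_1u}{d}\Big).
\tag{5.7}
$$

## 6. Attractors of the RG equations and scaling regimes

A fixed point is IR attractive when the eigenvalues of $\Omega_{ij}=\partial_j\beta_i$ have positive real parts. It is convenient to write

$$
z=2-\xi,\qquad N=d-z,\qquad b=\frac{\wp\,\xi(d+\xi)}{1+\wp\xi}.
$$

We assume $b<N$, which holds for small $\xi$.

### 6.1. Fixed points with $u_*=0$

At $u=0$ one has $\gamma_1=\gamma_3=\gamma_6=0$ and $\gamma_2=\hat w$ exactly. The passive scalar line III is $\hat w_*=\xi$, with $a$ arbitrary. Its stability is decided by the eigenvalue

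$$
\Omega_u=-\varepsilon+3\xi-2\gamma_4^*-\gamma_5^* .
$$

On this line $\Gamma_4$ is a sum of ladders. The sum equals $\mathcal F(0)$, where $\mathcal F(r)$ is the pair correlator of the noiseless passive field with unit mean. By (2.1),

$$
\big\{2\lambda_0\partial^2+H_{ij}\partial_i\partial_j+2a(\partial_iH_{ij})\partial_j+a^2(\partial_i\partial_jH_{ij})\big\}\mathcal F=0 .
$$

Here $H_{ij}$ is the spatial velocity correlator at zero separation minus its value at $r$. For $mr\ll1$, with a common constant of proportionality,

$$
H_{ij}\propto r^\xi\Big\{(d-1+\alpha+\xi)\delta_{ij}+\xi(\alpha-1)\frac{r_ir_j}{r^2}\Big\},\qquad
\partial_iH_{ij}\propto\alpha\xi(d+\xi)\,r^{\xi-2}r_j .
$$

In the inertial range the term with $\lambda_0$ drops out. The zero modes $r^{-\kappa}$ satisfy

$$
\kappa^2-(N+by)\kappa+a^2bN=0,\qquad
2\kappa_\pm=N+by\pm\sqrt{(N-b)(N-by^2)} .
\tag{6.1}
$$

For $a=0$ and $a=1$ one finds $\kappa_-=0$ and $\kappa_-=b$. These are the tracer and density exponents of [9, 10].

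The solution regular at the origin is dominated in the inertial range by $r^{-\kappa_-}$, and it is of order unity at $r\sim1/m$. Thus $\Gamma_4\propto m^{-\kappa_-}$, which means $\gamma_4^*=\kappa_-$. The ladders of $\Gamma_5$ follow by $a\to\bar a$, that is $y\to-y$, so $\gamma_5^*=N-\kappa_+$. To all orders, therefore,

$$
\Delta_\psi=d_\psi+\gamma_\psi^*=\tfrac12\kappa_+,\qquad \Omega_u=\kappa_+-2\kappa_--2z .
\tag{6.2}
$$

By the Cauchy–Schwarz inequality,

$$
-by+3\sqrt{(N-b)(N-by^2)}\le\sqrt{N(9N-8b)},
$$

with equality at $y=-\sqrt{N/(9N-8b)}$. Hence $\max_a\Omega_u=-\sigma$, where

$$
\sigma=2z+\tfrac12N-\tfrac12\sqrt{N(9N-8b)}
=\varepsilon-3\xi+\tfrac23d\wp\xi+\tfrac23\wp(1-4\wp)\xi^2+\dots
\tag{6.3}
$$

For $\xi>0$, line III contains an attractive interval if and only if $\sigma<0$. This condition is the same for all symmetry groups.

### 6.2. The fixed point with $u_*\ne0$ and $w_*\neq0$

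Define

$$
\Lambda=\tfrac32R_1-4R_2-\tfrac23\wp R_1 .
$$

For $R_1\Lambda\ne0$, the equations $\beta_u/u=\beta_w/w=\beta_a/u=0$ have a nondegenerate Jacobian at $u=w=0$, $a=1/3$. Point IV is then a unique power series in $\varepsilon$ and $\xi$. In a compressible flow it can be admissible only for $R_1<0$ and $\Lambda>0$ [4]. For $\alpha=0$ the parameter $a$ drops out of the model, and the condition on $R_1$ is not needed.

Equations (5.7) and (2.2) give

$$
a_*=\tfrac13+\tfrac1{18}\big\{(2R_2-3R_1)u_*-2\wp\hat w_*\big\}+\dots
\tag{6.4}
$$

The one-loop $\beta_u$ depends on $a$ through $2a^2+\bar a^2$, which is stationary at $a=1/3$. The shift (6.4) therefore does not affect $u_*$ or $w_*$ at second order.

At $a=1/3$ we write $wc_i=\hat wC_i$. From (5.2),

$$
\begin{aligned}
C_1&=\tfrac18+\wp\big(7\ell-\tfrac{23}9\big),&
C_2&=\tfrac{27\ell}{10}-\tfrac{49}{72}-\wp\big(\tfrac2{27}+\tfrac{103\ell}{90}\big),\\
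C_3&=\tfrac12+\wp\big(27\ell-\tfrac{85}9\big),&
C_4&=\tfrac12+\wp\big(16\ell-\tfrac{64}9\big),\\
C_4'&=\wp\big(\tfrac{101\ell}2-\tfrac{1501}{108}\big),&
C_5&=\tfrac38+\wp\big(18\ell-\tfrac{190}{27}\big).
\end{aligned}
$$

The equation $\gamma_2-\gamma_1=\xi$ gives

$$
\hat w_*=\xi+\frac{R_1u_*}d+R_1u_*^2\Big\{\frac{R_2}2+\Big(\frac{61}{432}-\frac{9\ell}8\Big)R_1\Big\}+R_1u_*\Big(\xi+\frac{R_1u_*}6\Big)(C_1-C_2).
\tag{6.5}
$$

We substitute this in the remaining equation, $\varepsilon-3\xi=4\gamma_1-2\gamma_4-\gamma_5$. The terms independent of $u_*$ combine into (6.3), leaving $\sigma=\Lambda u_*+\Lambda_1\xi u_*+\Lambda_2u_*^2$. Thus

$$
u_*=\frac\sigma\Lambda-\frac{\Lambda_1}{\Lambda^2}\,\xi\sigma-\frac{\Lambda_2}{\Lambda^3}\,\sigma^2+\dots,
\tag{6.6}
$$

where

$$
\Lambda_1=R_1\Big\{\frac18+\wp\Big(\frac{127}6-\frac{401\ell}5\Big)+\wp^2\Big(\frac{292}{27}-\frac{1466\ell}{45}\Big)\Big\}-R_2\Big\{1+\wp\Big(32\ell-\frac{128}9\Big)\Big\},
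\tag{6.7}
$$

$$
\begin{aligned}
\Lambda_2={}&R_1^2\Big\{-\frac16-\frac{27\ell}8+\wp\Big(\frac{161}{54}-\frac{133\ell}{15}\Big)+\wp^2\Big(\frac{140}{81}-\frac{733\ell}{135}\Big)\Big\}\\
&+R_1R_2\Big\{5+\wp\Big(\frac{10}{27}-\frac{16\ell}3\Big)\Big\}-6R_2^2-4R_3 .
\end{aligned}
\tag{6.8}
$$

### 6.3. General pattern of the fixed points

Point IV meets line III where $u_*=0$. Since III is a line, the usual exchange of stability between two fixed points does not settle the pattern. If IV met the line away from the maximum of $\Omega_u(a)$, part of the line would remain attractive beyond the meeting point. We now show that this does not happen at any order.

At point IV, $\gamma_3-\gamma_1=\frac32R_1u_*+\dots$ is a nonzero power series. By (5.6), $\Theta_*$ vanishes identically, and in particular on the curve $u_*=0$. On that curve this means $da_*=\Delta_\psi$. We also have $\Omega_u=0$ there. By (6.2),

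$$
\kappa_+=2da_*,\qquad \kappa_-=da_*-z .
$$

The product and the sum of the roots of (6.1) now give

$$
a_*(2d^2-bN)=2dz,\qquad a_*(3d-2b)=d-b .
$$

Eliminating $a_*$ yields $(b-2d)\{bN-d(d-3z)\}=0$. The first factor is nonzero, so

$$
bN=d(d-3z),\qquad a_*=\frac{2z}{d+3z}.
\tag{6.9}
$$

On the other hand, $\sigma=0$ is equivalent to $(4z+N)^2=N(9N-8b)$. This reduces to $bN=(N+z)(N-2z)=d(d-3z)$, which is the same curve. Solving for $\wp$, we find the boundary to all orders:

$$
\boxed{\ \wp_c=\frac{d\,(d-6+3\xi)}{\xi\,\{d(4-\xi)-\xi(2-\xi)\}}\ }
\tag{6.10}
$$

It follows that $u_*=\sigma(1/\Lambda+\dots)$, with $\sigma$ an exact factor of the series.

The rows $u$ and $a$ of $\Omega$ are proportional to $u_*$. Near the boundary, one eigenvalue is therefore close to $\xi$. The other two are $u_*$ times the eigenvalues of the $2\times2$ matrix that remains after $w$ is eliminated. As $\xi\to0$, this matrix becomes triangular, with diagonal entries $\Lambda$ and $-3R_1/2$.

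For $R_1<0$, $\Lambda>0$ and small $\xi>0$, point IV thus becomes physical and attractive exactly where the attractive interval of III disappears. There is no gap or overlap at any order.

The boundary with point II is the curve $w_*=0$. By (2.2) it is $\xi=2-z_{\rm II}$, where $z_{\rm II}$ is the equilibrium dynamic exponent. Its second-order form follows by setting (6.5) equal to zero.

### 6.4. The plain Potts model

For $d=3$ and $\xi=4/3$, equation (6.10) gives

$$
\wp_c=\frac{81}{256},\qquad \alpha_c=\frac{162}{175}\approx0.93 .
$$

At this point $b=9/7<N=7/3$, as assumed. The one-loop boundary of [4], $(5+\alpha)\varepsilon=(15-\alpha)\xi$, gives $\alpha_c=15/13\approx1.15$.

The passive scalar regime loses stability at this threshold for every $n$. In the percolation limit $n=0$ one has $R_1=-1$, $R_2=-2$, $R_3=5$ and $\Lambda=13/2+2\wp/3$, so section 6.3 applies for all $\alpha$. The other boundary of regime IV is then

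$$
\xi=\frac\varepsilon{42}+\Big(\frac{9\ell}{392}-\frac{221}{148176}\Big)\varepsilon^2+\dots
\tag{6.11}
$$

## 7. Critical scaling and critical dimensions

At point IV, equations (2.2) give the exact relations

$$
\Delta_\omega=z,\qquad \Delta_\tau=\frac1\nu=z+\gamma_3^*-\gamma_1^*,\qquad \Delta_\psi=z+\gamma_4^*-\gamma_1^*,\qquad \Delta_{\psi^\dagger}=d+\gamma_1^*-\Delta_\psi .
\tag{7.1}
$$

The shift (6.4) is needed only in the one-loop term of $\gamma_4$. With $u_*$ and $\hat w_*$ from (6.5)–(6.8), and up to terms of third order,

$$
\gamma_1^*=R_1u_*\big\{\tfrac12+c_0u_*+C_1\hat w_*\big\},
\tag{7.2}
$$

$$
\frac1\nu=2-\xi+R_1u_*\Big\{\frac32+u_*\Big(\frac{19}6R_2+\Big(\frac{9\ell}8-\frac{13}{48}\Big)R_1\Big)+\hat w_*\Big(\frac38+\wp\Big(20\ell-\frac{62}9\Big)\Big)\Big\},
\tag{7.3}
$$

$$
\begin{aligned}
\gamma_4^*={}&2R_2u_*+\tfrac19d\wp\hat w_*+\big(3R_2^2-\tfrac43R_1R_2+2R_3\big)u_*^2+\tfrac19\wp(1-6\wp)\hat w_*^2\\
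&+u_*\hat w_*\Big\{R_2\Big(\frac12+\wp\Big(16\ell-\frac{20}3\Big)\Big)+R_1\wp\Big(\frac{101\ell}2-\frac{1573}{108}\Big)\Big\}.
\end{aligned}
\tag{7.4}
$$

As an example, take $n=0$ and $\alpha=0$, so that $\sigma=\varepsilon-3\xi$. Then

$$
\begin{aligned}
\frac1\nu&=2-\xi-\frac{3\sigma}{13}+\frac{3\xi\sigma}{338}-\frac{183-36\ell}{4394}\,\sigma^2,\\
\Delta_\psi&=2-\xi-\frac{7\sigma}{13}+\frac{7\xi\sigma}{338}-\frac{163+216\ell}{13182}\,\sigma^2,\\
\Delta_\psi+\Delta_{\psi^\dagger}&=d-\frac\sigma{13}+\frac{\xi\sigma}{338}-\frac{313+432\ell}{13182}\,\sigma^2 .
\end{aligned}
$$

On the boundary (6.11), $\ell$ cancels from the first two expressions. They reduce to the known percolation exponents [2, 3]:

$$
\frac1\nu=2-\frac{5\varepsilon}{21}-\frac{653\varepsilon^2}{18522},\qquad \eta=2\Delta_\psi-d+2=-\frac\varepsilon{21}-\frac{206\varepsilon^2}{9261}.
$$

On the boundary (6.10), equation (6.9) gives the dimensions to all orders:

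$$
\Delta_\omega=\frac1\nu=2-\xi,\qquad \Delta_\psi=\frac{2d(2-\xi)}{d+6-3\xi},\qquad \Delta_{\psi^\dagger}=d-\Delta_\psi .
\tag{7.5}
$$

For $d=3$ and $\xi=4/3$ these are $\nu=3/2$, $\Delta_\psi=4/5$ and $\Delta_{\psi^\dagger}=11/5$, with $a_*=4/15$.

## 8. Conclusion

We have renormalized the stirred dynamical Potts model to two loops, for any symmetry group and any degree of compressibility. The dimensions of its non-equilibrium universality class now extend to second order in $\varepsilon$ and $\xi$. The one-loop value $a_*=1/3$ is the first term of a relation imposed by time-dependent dilatations. That relation makes the new regime begin exactly where the passive scalar regime ends, and both the boundary and the dimensions on it have closed forms.

These are results of renormalized perturbation theory, and "exact" means valid to all orders of the double expansion. Applying (6.10) and (7.5) at $d=3$ assumes that operators irrelevant near $d=6$, $\xi=0$ remain irrelevant there. We have not examined this assumption, and we have established the stability of point IV only for small $\varepsilon$ and $\xi$. Reliable three-dimensional values inside regime IV would require further orders and a resummation.
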